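\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\ta}{\tilde a}
\newcommand{\te}{\tilde e}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[KP-II equations of Benjamin-Ono type]{Global solutions without spatial localization for KP-II equations of Benjamin-Ono type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\frac23\le\alpha\le\frac43$ the equation
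$$u_t-|D_x|^{\alpha}u_x+\partial_x^{-1}u_{yy}+uu_x=0\quad\text{in }\R\times\R^2$$
is shown to be globally well-posed for small real data in $H^{s,0}(\R^2)\cap\dot H^{-\omega,0}(\R^2)$, where $0<\omega<\frac12$ and $s$ exceeds an explicit threshold. The solutions scatter. Neither spatial localization nor regularity in $y$ is assumed. In the Benjamin-Ono case $\alpha=1$ the condition is $s>1+\frac{3}{8\omega}$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the initial value problem
\begin{equation}\label{eq:kp}
\begin{split}
u_t-|D_x|^{\alpha}u_x+\partial_x^{-1}u_{yy}+uu_x&=0\quad\text{in }\R\times\R^2\\
u(0)&=u_0
\end{split}
\end{equation}
with $\frac23\le\alpha\le\frac43$. The case $\alpha=1$ models internal waves in deep water with weak transverse effects \cite{AS,CC}. The question is whether smallness in a Sobolev space is enough for global existence.

With stronger dispersion the problem is semilinear. The KP-II equation ($\alpha=2$) is globally well-posed in $L^2$ by Bourgain \cite{Bo}, and Hadac \cite{Ha} extended this to $\alpha>\frac43$. For scattering when $\alpha=2$ see Hadac, Herr and Koch \cite{HHK} and Chen \cite{Ch}, and for weak dispersion on the cylinder see \cite{HST}. If $\alpha<\frac43$, the conserved $L^2$ norm is supercritical and the Hamiltonian is indefinite. Linares, Pilod and Saut \cite{LPS} showed that Picard iteration in $H^{s_1,s_2}$ then fails. They also proved local well-posedness for $u_0\in H^{s,0}$, $s>2-\frac\alpha4$, with $\partial_x^{-1}\partial_yu_0\in L^2$. To our knowledge the only construction of global classical solutions in this range is that of Harrop-Griffiths and Marzuola \cite{HM}, for $\alpha=1$ and its finite depth analogue. It requires small, smooth and spatially localized data, and it rests on pointwise decay.

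We prove global well-posedness and scattering for small data in a translation invariant space, for all $\frac23\le\alpha\le\frac43$. Such data have no rate of decay in time, and even for free waves the Strichartz estimates just miss $L^2_tL^\infty_{xy}$.

The starting point is the method of Herr \cite{He} for Benjamin-Ono type equations on the line. There a weight $|\xi|^{-\omega}$ at low frequencies compensates for the degeneracy of the resonance function, and the factor of largest modulation is paired with a bilinear Strichartz estimate for the other two. For \eqref{eq:kp} this loses $N^{1-3\alpha/4}$ at frequency $N$. The weight still makes all frequencies below a negative power of $N$ perturbative. For the remaining ones the loss can be kept polynomial, provided a bilinear estimate without loss is known for the solution itself. We obtain that estimate from a smoothing effect across moving lines, proved by a normal form argument. The two bounds are then closed together.

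Several tools come from elsewhere. The spaces $U^p,V^p$ are used as in \cite{KT,HHK}, and high modulations are bounded through the equation as in \cite{MV}. Bilinear estimates from virial identities go back to Planchon and Vega \cite{PV}. Their combination with normal forms \cite{Sh} and with lossy Strichartz estimates follows the philosophy of Ifrim and Tataru \cite{IT}; see also \cite{AL}.

Our regularity threshold lies above the scaling index $1-\frac34\alpha$, and we do not claim that it is optimal. The range $\alpha<\frac23$ and the finite depth equation are not treated.

\section{Notation and Function Spaces}
Throughout, $\frac23\le\alpha\le\frac43$, $0<\omega<\frac12$ and
$$\sigma=1-\tfrac34\alpha\in[0,\tfrac12],\qquad \rho=\tfrac18(2-\alpha).$$
A frequency $\zeta=(\xi,\eta)$ has \emph{slope} $\theta=\eta/\xi$. Put $p(\xi)=\xi|\xi|^\alpha$, $\phi(\zeta)=p(\xi)-\eta^2/\xi$ and
$$W(t)=e^{it\phi(D)},\qquad \cL=\partial_t-i\phi(D),\qquad \cI f(t)=\int_0^tW(t-t')f(t')\,dt'.$$
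Thus \eqref{eq:kp} reads $\cL u=-\frac12\partial_x(u^2)$. The norm and inner product of $L^2(\R^2)$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$, while $L^p$ and $L^pL^q$ denote space-time norms. The \emph{spectrum} is the support of the spatial Fourier transform.

The letters $M,N$ range over $2^{\Z}$. A function is \emph{at frequency $N$} if $N/2\le|\xi|\le2N$ on its spectrum, and $u_N=P_Nu$ is a smooth Littlewood-Paley decomposition in $\xi$ into such functions. For $\vartheta\in\R$ the Galilean change of variables
\begin{equation}\label{eq:gal}
r=x+\vartheta y-\vartheta^2t,\qquad y'=y-2\vartheta t
\end{equation}
preserves $\cL$, $\partial_x$ and Lebesgue measure, and replaces $\theta$ by $\theta-\vartheta$.

Let $\cM$ be the algebra of Fourier transforms of finite measures. Its norm is invariant under affine changes of variables, and on functions supported in a fixed ball it is bounded by a $C^k$ norm. We write
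$$\Lambda_\mu(v,w,z)=C\int\mu(\zeta_1,\zeta_2)\hat v(\zeta_1)\hat w(\zeta_2)\overline{\hat z(\zeta_1+\zeta_2)}\,d\zeta_1d\zeta_2,$$
normalized by $\Lambda_1=(vw,z)$. If $\tau_h$ denotes spatial translation, $\Lambda_\mu$ is an average of the forms $(\tau_hv\,\tau_{h'}w,z)$ with total mass $\|\mu\|_{\cM}$. All norms below are translation invariant.

\begin{definition}
Let $H^{k,0}$ have the norm $\|\lb\xi\rb^k\hat f\|_2$. The space $H^{(s,\omega)}=H^{s,0}\cap\dot H^{-\omega,0}$ has the norm $\|\lb\xi\rb^{s+\omega}|\xi|^{-\omega}\hat f\|_2$. This is equivalent to the $\ell^2$ norm of $m_N\|P_Nf\|_2$, where $m_N=\max\{N^s,N^{-\omega}\}$.
\end{definition}

The space $U^p$ is generated by the atoms $\sum_k1_{I_k}W(t)f_k$, where the $I_k$ form a finite partition of $\R$ into intervals, open on the right, and $\sum\|f_k\|_2^p\le1$. The space $V^p$ consists of the right continuous $u$ for which $W(-t)u(t)$ has finite $p$-variation in $L^2$, and its norm includes that of $L^\infty L^2$. Let $Q_{<L}$ be a smooth cutoff to $|\tau-\phi(\zeta)|\le2L$ which equals one for $|\tau-\phi(\zeta)|\le L$, and let $Q_{\ge L}=1-Q_{<L}$. We use the following facts from \cite[Section 2]{HHK}, whose spaces differ from ours only by free waves.
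\begin{itemize}
\item[(U1)] $U^p\subset V^p\subset U^q$ for $p<q$. Bounded spatial Fourier multipliers, cutoffs to time intervals and $Q_{<L}$ are uniformly bounded on these spaces.
\item[(U2)] $\|Q_{\ge L}u\|_{L^2}\ls L^{-1/2}\|u\|_{V^2}$. Also, by Plancherel, $\|Q_{\ge L}u\|_{L^2}\ls L^{-1}\|\cL u\|_{L^2}$.
\item[(U3)] If $f\in L^1L^2$ vanishes outside $[0,T]$, then $\|\cI f\|_{U^2}\sim\sup_{\|g\|_{V^2}\le1}|\int(f,g)\,dt|$.
\item[(U4)] A linear map bounded by $C_2$ on $U^2$ and by $C_4\ge C_2$ on $U^4$ is bounded by $CC_2(1+\log(C_4/C_2))$ on $V^2$.
\item[(U5)] If $\sum_j|\chi_j|^2\ls1$, then $\sum_j\|\chi_j(D)u\|_{U^2}^2\ls\|u\|_{U^2}^2$. (This is clear for atoms.)
\end{itemize}

\begin{definition}
For $\lambda\ge1$, a function $a\in C^1(\R^2)$ of $(t,r)$ is a \emph{weight of speed $\lambda$} if $0\le a\le1$ and $|a_t|\le\lambda a_r$. With $r$ as in \eqref{eq:gal}, put
$$\Gamma_{\lambda,\vartheta}(w)=\sup_a\|a_r^{1/2}w\|_{L^2},$$
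the supremum being over all weights of speed $\lambda$.
\end{definition}

A \emph{box} of size $\delta$ at frequency $N\ge1$ is a set
$$B=\{\zeta:|\xi-\xi_B|\le\delta N,\ |\theta-\theta_B|\le\delta N^{\alpha/2}\},\qquad N/4\le\xi_B\le4N.$$
We set
$$\ell_B(\vartheta)=1+N^{-\alpha/2}|\theta_B-\vartheta|,\qquad \Theta_{B,\vartheta}=p'(\xi_B)+(\theta_B-\vartheta)^2\sim N^\alpha\ell_B(\vartheta)^2.$$
A small $\delta$ will be fixed after Lemma \ref{lem:smooth}. Let $\cB_N$ be the family of boxes of this size with $\xi_B\in\delta N\Z$ and $\theta_B\in\delta N^{\alpha/2}\Z$. Choose $\chi\in C_0^\infty(-1,1)$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$, and put
$$\chi_B=\chi\Big(\frac{\xi-\xi_B}{\delta N}\Big)\chi\Big(\frac{\theta-\theta_B}{\delta N^{\alpha/2}}\Big),\qquad u_B=\chi_B(D)u_N=:\psi_B(D)u.$$
For real $u$ we have $u_N=2\re\sum_{B\in\cB_N}u_B$.

\begin{definition}
Let $\kappa>0$, and fix $\gamma\in(\frac12,1)$ with $2\kappa(1-\gamma)\le\frac12$. For $B\in\cB_N$ let
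$$\|w\|_B=\|w\|_{L^\infty L^2}+N^{-\kappa}\|w\|_{U^2}+\sup_{\vartheta\in\R,\ 1\le\lambda\le\delta N^\alpha}\lambda^{-\kappa/\alpha}N^{\alpha/2}\ell_B(\vartheta)^\gamma\,\Gamma_{\lambda,\vartheta}(w),$$
an empty supremum being zero. For real $u$ let $\|u\|_{Z_N}=\|u_N\|_{U^2}$ if $N<1$, and
$$\|u\|_{Z_N}=N^{-\kappa}\|u_N\|_{U^2}+\Big(\sum_{B\in\cB_N}\|u_B\|_B^2\Big)^{1/2}\quad\text{if }N\ge1.$$
\end{definition}

\section{Main Results}
Define
$$\kappa_0=\max\Big\{3-\frac52\alpha,\ \sigma\Big(1+\frac1{2\omega}\Big)\Big\},\qquad s_0=\max\{3\kappa_0+\sigma,\ \kappa_0+1+2\rho\}.$$
Given $s>s_0$, we fix $\kappa>\kappa_0$ such that
\begin{equation}\label{eq:s}
s>3\kappa+\sigma,\qquad s>\kappa+1+2\rho,\qquad\text{and hence}\qquad s>2\kappa+\tfrac12.
\end{equation}
A \emph{solution} is a real function $u\in C_tH^{1,0}$ with $u,u_x\in L^1_{\rm loc}L^\infty$ and $u=W(t)u_0-\frac12\cI\partial_x(u^2)$. It is called \emph{regular} if it belongs to $C_tH^{k,0}$ for every $k$. Most of the work goes into the following dyadic estimate.

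\begin{theorem}\label{thm:est}
Let $s>s_0$ and let $u$ be a regular solution on $[0,T]$ with $u_0\in H^{(s,\omega)}$, extended to $\R$ by free waves. Put
$$e_N=\|u\|_{Z_N},\quad X=\Big(\sum_Nm_N^2e_N^2\Big)^{1/2},\quad \te_N=\frac1{m_N}\sum_{N'}\min\Big\{\frac N{N'},\frac{N'}N\Big\}^{\frac12-\omega}m_{N'}e_{N'}.$$
If $X\le1$, then, with a constant independent of $T$ and $N$,
\begin{equation}\label{eq:main}
e_N\ls\|P_Nu_0\|_2+X^{1/2}\te_N.
\end{equation}
\end{theorem}

From it we deduce our main result.

\begin{theorem}\label{thm:global}
Let $\frac23\le\alpha\le\frac43$, $0<\omega<\frac12$ and $s>s_0$. There is $\varepsilon>0$ such that for every real $u_0$ with $\|u_0\|_{H^{(s,\omega)}}\le\varepsilon$ the problem \eqref{eq:kp} has a unique global solution. It belongs to $C(\R,H^{(s,\omega)})$ and satisfies
$$\sup_{t\in\R}\|u(t)\|_{H^{(s,\omega)}}+\|u\|_{L^4(\R^3)}\ls\|u_0\|_{H^{(s,\omega)}}.$$
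The map $u_0\mapsto u$ is continuous into $C([-T,T],H^{(s,\omega)})$ for every $T$. Moreover, there are $u_\pm\in H^{(s,\omega)}$ with
$$\lim_{t\to\pm\infty}\|u(t)-W(t)u_\pm\|_{H^{(s,\omega)}}=0.$$
\end{theorem}

\begin{remark}
For $\alpha=1$ we have $s_0=1+\frac3{8\omega}$. For $1\le\alpha\le\frac43$, $s_0$ tends to $\frac74(2-\alpha)$ as $\omega\to\frac12$. This equals the local threshold $2-\frac\alpha4$ of \cite{LPS} at $\alpha=1$ and is smaller for $\alpha>1$. Since $\omega<\frac12$, no zero mass condition is imposed: $H^{(s,\omega)}$ contains all Schwartz functions.
\end{remark}

\section{Preparatory Lemmata}
We begin with the linear estimates, cf.\ \cite{Ha,LPS}.

\begin{lemma}\label{lem:str}
If $u$ is at frequency $N$ and $2<q<4$, then
$$\|u\|_{L^4}\ls N^\rho\|u\|_{U^4},\qquad \|u\|_{L^qL^\infty}\ls N^{1+\frac\alpha4-\frac{1+\alpha}q}\|u\|_{U^2}.$$
\end{lemma}
\begin{proof}
In the kernel of $W(t)$, localized to $|\xi|\sim N$, the $\eta$-integral is Gaussian and equals $C|\xi/t|^{1/2}e^{iy^2\xi/4t}$ with $|C|\ls1$. Estimating the $\xi$-integral trivially, or by van der Corput's lemma, bounds the kernel by $\min\{|t|^{-1/2}N^{3/2},|t|^{-1}N^{1-\alpha/2}\}$. For free waves the claims follow by $TT^*$, using the Hardy-Littlewood-Sobolev and the Young inequality respectively. They extend to atoms by summation.
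\end{proof}

The next lemma is the resonance relation.

\begin{lemma}\label{lem:res}
Let $\xi=\xi_1+\xi_2$, $h=p(\xi)-p(\xi_1)-p(\xi_2)$ and $\Omega=\phi(\zeta_1+\zeta_2)-\phi(\zeta_1)-\phi(\zeta_2)$. Then
$$\Omega=h+\frac{\xi_1\xi_2}{\xi}(\theta_1-\theta_2)^2,\qquad |\Omega|\ge|h|\gtrsim|\xi|_{\min}|\xi|_{\max}^\alpha,$$
where the minimum and maximum are taken over $|\xi_1|,|\xi_2|,|\xi|$.
\end{lemma}
\begin{proof}
The identity is a direct computation. By symmetry in $\xi_1,\xi_2,-\xi$ and oddness, we may assume $0<\xi_1\le\xi_2$. Then both terms are nonnegative, and $h=\int_0^{\xi_1}(p'(\xi_2+t)-p'(t))\,dt\gtrsim\xi_1\xi_2^\alpha$.
\end{proof}

The following bilinear Strichartz estimate is close to those of \cite{Ha}.

\begin{lemma}\label{lem:bil}
Let $v,w$ be at frequencies $M,N$ with $M\le2^{-6}N$, and let $d\ge0$. Let $S$ be a bilinear Fourier multiplier whose symbol is bounded and vanishes for $|\theta_1-\theta_2|<dN^{\alpha/2}$. Then
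\begin{align}
\|S(v,w)\|_{L^2}&\ls M^{1/2}N^{-\alpha/4}(1+d)^{-1/2}\|v\|_{U^2}\|w\|_{U^2},\label{eq:bilU}\\
\|vw\|_{L^2}&\ls M^{1/2}N^{-\alpha/4}\log(N/M)\|v\|_{U^2}\|w\|_{V^2}.\label{eq:bilV}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:bilU} it suffices to treat free waves. By Cauchy-Schwarz, the square of the constant is at most the supremum of $\int\delta_0(\Omega-\Omega_0)\,d\zeta_1$ over $\Omega_0$ and $\zeta_1+\zeta_2$, where $\delta_0$ is the Dirac measure and the integral is over the support of the symbol. Since $\Omega$ is quadratic in $\eta_1$ and $\partial_{\eta_1}\Omega=2(\theta_1-\theta_2)$, this is $\ls\int|\theta_1-\theta_2|^{-1}d\xi_1$. One bound is therefore $M/(dN^{\alpha/2})$. Moreover $|\theta_1-\theta_2|^2\sim|\Omega_0-h|/M$ and $|\partial_{\xi_1}h|\sim N^\alpha$ for $|\xi_1|\le2M$. This gives the second bound $MN^{-\alpha/2}$.

Finally, \eqref{eq:bilV} follows from \eqref{eq:bilU}, Lemma \ref{lem:str} and (U4).
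\end{proof}

We turn to the smoothing effect.

\begin{lemma}\label{lem:smooth}
There are $\delta_*>0$ and $C_*\ge1$ with the following property. Let $B$ be a box of size $\delta'\le\delta_*$ at frequency $N$, and let $B^*$ be the concentric box of size $C_*\delta'$. Let $1\le\lambda\le\delta_*N^\alpha$, $\Gamma=\Gamma_{\lambda,\vartheta}$ and $\Theta=\Theta_{B,\vartheta}$. To each weight $a$ of speed $\lambda$ one can associate a real function $\ta$, an average of translates of $a$ in $r$ with total mass $O(1)$, such that $\ta=1$ if $a=1$ and the following holds for $w$ with spectrum in $B$.
\begin{enumerate}
\item[(a)] The spectrum of $\ta w$ lies in $B^*$, and for all $g$
$$\int|\cL(\ta w)-\ta\cL w|\,|g|\ls\Theta\,\Gamma(w)\Gamma(g).$$
\item[(b)] If $w\in C_tL^2$ and $\cL w\in L^1L^2$, then, with $J$ ranging over bounded intervals,
$$\Theta\,\Gamma(w)^2\ls\|w\|_{L^\infty L^2}^2+\sup_{a,J}\Big|\re\int_J(\cL w,\ta w)\,dt\Big|.$$
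\item[(c)] $\Theta^{1/2}\Gamma(w)\ls\|w\|_{U^2}$. If $C_*\delta'\le\delta_*$, then also $\|\ta w\|_{V^2}\ls\|w\|_{U^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:gal} we may take $\vartheta=0$, so that $r=x$. Two points of $B$ with the same $\eta$ satisfy $|\xi-\xi'||\theta|=\xi'|\theta-\theta'|$, and hence $|\xi-\xi'|\le K:=C\delta'N/\ell_B(0)$. Let $\ta=\beta(D_x/K)a$, where $\beta\in C_0^\infty(-2,2)$ is real, even and equal to one on $[-1,1]$. The spectrum of $\int|w|^2dy$ lies in $[-K,K]$, so
\begin{equation}\label{eq:same}
\int\ta_x|w|^2\,dxdy=\int a_x|w|^2\,dxdy.
\end{equation}
A shift of $\xi$ by at most $2K$ changes slopes by $O(\delta'N^{\alpha/2})$. Hence $\ta w$ has spectrum in $B^*$ for a suitable $C_*$.

For $\zeta=(\xi,\eta)$ and $\zeta'=(\xi',\eta)$ we have
\begin{equation}\label{eq:Phi}
\phi(\zeta)-\phi(\zeta')=(\xi-\xi')\Phi(\zeta,\zeta'),\qquad \Phi=\frac{p(\xi)-p(\xi')}{\xi-\xi'}+\theta\theta'.
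\end{equation}
Use the affine coordinates $\frac{\xi-\xi_B}{\delta'N}$, $\frac{\eta-\theta_B\xi}{\delta'N^{1+\alpha/2}}$ for both arguments of $\Phi$. Then $\Phi-\Theta$ and its derivatives are $O(\delta'\Theta)$ on bounded sets. So $\Phi-\Theta$ agrees on $B^*\times B^*$ with an element of $\cM$ of norm $O(\delta'\Theta)$, and
$$\cL(\ta w)=\ta\cL w-\Theta\ta_xw+E,\qquad E=\ta_tw-\int\tau_h(\ta_x\tau_{h'}w)\,d\nu(h,h'),$$
where $\nu$ has total mass $O(\delta'\Theta)$. Translates of weights are weights. Therefore Cauchy-Schwarz gives
$$\int|E||g|\le C(\lambda+\delta'\Theta)\Gamma(w)\Gamma(g)\le C\delta_*\Theta\,\Gamma(w)\Gamma(g),$$
with $C$ independent of $\delta_*$. This proves (a).

By \eqref{eq:same},
$$\frac d{dt}(\ta w,w)=2\re(\cL w,\ta w)-\Theta\int a_x|w|^2\,dxdy+(E,w).$$
Integrate over $J$ and take the supremum over $a$. The version of $\Gamma(w)$ restricted to $J$ is finite, because $\int a_x\,dx\le1$ and $w\in L^\infty_{tx}L^2_y$. For small $\delta_*$ the term with $E$ is absorbed, and (b) follows.

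The first claim in (c) follows from (b) for free waves, and then for atoms. For the second, let $w=W(t)f$ and let $\Delta_k$ be the increments of $W(-t)(\ta w)(t)$ over consecutive intervals $I_k$. Then $g=(\sum\|\Delta_k\|_2^2)^{-1/2}\sum1_{I_k}W(t)\Delta_k$ is a $U^2$ atom with spectrum in $B^*$. By (a) and the first claim, applied to $B$ and $B^*$,
$$\Big(\sum\|\Delta_k\|_2^2\Big)^{1/2}=\int(\cL(\ta w),g)\,dt\ls\Theta\,\Gamma(w)\Gamma(g)\ls\|f\|_2.$$
The bound extends to atoms, since $\|\sum1_{I_k}g_k\|_{V^2}^2\ls\sum\|g_k\|_{V^2}^2$ for disjoint intervals $I_k$.
\end{proof}

We now fix $\delta=\delta_*/C_*$, and implicit constants may depend on it. By (c) and (U5),
\begin{equation}\label{eq:Z}
\|u_N\|_{L^\infty L^2}+\lb N\rb^{-\kappa}\|u_N\|_{U^2}\ls\|u\|_{Z_N}\ls\|u_N\|_{U^2}.
\end{equation}
Although $Z_N$ controls the $U^2$ norm only with a loss, it gives a bilinear estimate with no loss in $N$.

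\begin{lemma}\label{lem:bilZ}
Let $v$ be at frequency $M$, let $u$ be real, and put $A=M^{1/2}\lb M\rb^\kappa N^{-\alpha/4}\|v\|_{U^2}$. Then
\begin{align}
\|vu_B\|_{L^2}&\ls A\|u_B\|_B\qquad(B\in\cB_N,\ N\ge1),\label{eq:bilB}\\
\|vu_N\|_{L^2}&\ls A\|u\|_{Z_N}.\label{eq:bilZ}
\end{align}
\end{lemma}
\begin{proof}
Suppose first that $\lb M\rb\gtrsim N$, so that $\lb N\rb^\kappa\ls\lb M\rb^\kappa$. If $M\le2^{-6}N$ we use \eqref{eq:bilU}. Otherwise we use Lemma \ref{lem:str} and $(MN)^\rho\ls M^{1/2}N^{-\alpha/4}$.

Now let $\lb M\rb\ll N$. It suffices to consider $v=W(t)f$. Write $v=\sum_{j\in\Z}v^j$, where $v^j=W(t)f^j$ has slopes in $[j,j+1)$. We claim that for some $\lambda\sim\lb M\rb^\alpha$ and all $w$
\begin{equation}\label{eq:window}
\|v^jw\|_{L^2}\ls M^{1/2}\|f^j\|_2\,\Gamma_{\lambda,j}(w).
\end{equation}
By \eqref{eq:gal} we may take $j=0$ and $\|f^0\|_2=1$. Let $k(x)=\pi^{-1}M(1+M^2x^2)^{-1}$ and
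$$n(t,x)=\int|v^0|^2dy,\qquad a(t,x)=\int_{-\infty}^x(k*n)(t,x')\,dx'.$$
Then $0\le a\le1$. Bernstein's inequality in $y$ and the frequency localization in $x$ give $|v^0|^2\ls Mn\ls Mk*n=Ma_x$.

Next, $\partial_tn=\partial_xF$, where $F$ is the $\eta$-integral of the quadratic expression in $\mathcal F_yv^0(t,\cdot,\eta)$ with the symbol $\Phi$ from \eqref{eq:Phi}. Here $|\xi|,|\xi'|\sim M$ and $|\eta|\le2M$, so its kernel is $O(\lb M\rb^\alpha k(h)k(h'))$. Cauchy-Schwarz gives $|F|\ls\lb M\rb^\alpha k*n$. Since $k*k\ls k$, we obtain $|a_t|=|k*F|\ls\lb M\rb^\alpha a_x$. Thus $a$ is a weight of speed $\lambda\sim\lb M\rb^\alpha$, which proves \eqref{eq:window}.

For $d=1,2,4,\dots$ let $v_{B,d}$ be the sum of the $v^j$ with $d\le\ell_B(j)<2d$. There are $O(dN^{\alpha/2})$ such $j$, and $\lambda\le\delta N^\alpha$. By \eqref{eq:window} and Cauchy-Schwarz,
$$\|v_{B,d}u_B\|_{L^2}\ls d^{\frac12-\gamma}A\|u_B\|_B.$$
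Summing in $d$ proves \eqref{eq:bilB}.

The slope $\theta_3$ of $\zeta_1+\zeta_2$ satisfies
\begin{equation}\label{eq:slope}
\theta_3-\theta_2=\frac{\xi_1}{\xi_1+\xi_2}(\theta_1-\theta_2).
\end{equation}
Hence, for fixed $d$, the spectra of the products $v_{B,d}u_B$ overlap $O(1+dM/N)$ times. Let $d_*=C(N/\lb M\rb)^{2\kappa}$ with $C$ large. The terms with $d\le d_*$ contribute at most $A\|u\|_{Z_N}$ times
$$\sum_{d\le d_*}d^{\frac12-\gamma}(1+dM/N)^{1/2}\ls1+d_*^{1-\gamma}(M/N)^{1/2}\ls1.$$
The sum over all $B$ and all $d>d_*$ has the form $S(v,u_N)$, with a bounded symbol supported in $|\theta_1-\theta_2|\gtrsim d_*N^{\alpha/2}$. Since $d_*^{-1/2}N^\kappa\ls\lb M\rb^\kappa$, it is controlled by \eqref{eq:bilU}. This proves \eqref{eq:bilZ}.
\end{proof}

The last lemma treats two inputs of comparable frequency.

\begin{lemma}\label{lem:bal}
If $w_1,w_2$ are at frequencies $N_1\sim N_2$, then
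$$\Big(\sum_{N\ls N_1}N^{-1}\big\|\cI\big(1_{[0,T]}P_N\partial_x(w_1w_2)\big)\big\|_{U^2}^2\Big)^{1/2}\ls N_1^{\sigma-\frac12}\|w_1\|_{V^2}\|w_2\|_{V^2}.$$
\end{lemma}
\begin{proof}
We use (U3), with $g$ supported in $[0,T)$ and $\|g\|_{V^2}\ls1$. Let $L$ be a small multiple of $NN_1^\alpha$. By Lemma \ref{lem:res}, the integral $\int P_N\partial_x(w_1w_2)\bar g$ is the sum of the three integrals with factors
$$(w_1,w_2,Q_{\ge L}g),\qquad(Q_{\ge L}w_1,w_2,Q_{<L}g),\qquad(Q_{<L}w_1,Q_{\ge L}w_2,Q_{<L}g).$$
By (U2) and Lemma \ref{lem:str} it is therefore bounded by
$$NL^{-1/2}\big(\|P_N(w_1w_2)\|_{L^2}+(NN_1)^\rho\|w_1\|_{V^2}\|w_2\|_{V^2}\big).$$
Divide by $N^{1/2}$, square and sum. Lemma \ref{lem:str} and $2\rho-\frac\alpha2=\sigma-\frac12$ give the claim.
\end{proof}

\section{Proof of the dyadic estimate}
We prove Theorem \ref{thm:est}. The extended solution satisfies $\cL u=-\frac121_{[0,T]}\partial_x(u^2)$. Put $b_M=\|u_M\|_{U^2}$. Then $b_M\ls X\min\{M^\omega,M^{\kappa-s}\}$, and \eqref{eq:s} gives
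\begin{equation}\label{eq:sums}
\sum_M\big(\lb M\rb^{\kappa+\frac12}+M\big)b_M\ls X,\qquad \|u_{\le N}\|_{L^4}\ls\min\{1,N^\rho\}X.
\end{equation}
By the definition of $\te_N$ we have $\te_{2N}\sim\te_N$ and $\sum_{N'\gtrsim N}(N/N')^{1/2}e_{N'}\ls\te_N$. If $N\gtrsim1$, then also $\sum_{N'\gtrsim N}e_{N'}\ls\te_N$. Summing \eqref{eq:bilB} and \eqref{eq:bilZ} over $M$ yields
\begin{equation}\label{eq:prod}
\|\tau_hu\cdot u_B\|_{L^2}\ls XN^{-\alpha/4}\|u_B\|_B,\qquad \|\cL u_N\|_{L^2}\ls XN^{1-\alpha/4}\te_N\quad(N\gtrsim1).
\end{equation}
For the second bound we wrote $P_N(u^2)=P_N\sum_{N'\gtrsim N}u_{N'}(u_{\le N'}+u_{<N'})$.

Fix $N$, and let $c=2^{-10}$ and $v=u_{\le cN}$. Since $P_N(v^2)=0$,
\begin{equation}\label{eq:split}
\cL u_N=-1_{[0,T]}P_N\partial_x(vu)-G,\qquad G=\tfrac121_{[0,T]}P_N\partial_x\big((u-v)^2\big).
\end{equation}
In the first term only the $u_{N'}$ with $N/4\le N'\le4N$ contribute. In $G$ only pairs of frequencies $N_1\sim N_2\gtrsim N$ do. Lemma \ref{lem:bal} and $s>3\kappa+\sigma$ give
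\begin{equation}\label{eq:G}
\lb N\rb^\kappa\|\cI G\|_{U^2}\ls\sum_{N_1\sim N_2\gtrsim N}(N/N_1)^{1/2}\lb N_1\rb^{\sigma+3\kappa}e_{N_1}e_{N_2}\ls X\te_N.
\end{equation}

\subsection{The $U^2$ bound}
We show that
\begin{equation}\label{eq:U2}
\lb N\rb^{-\kappa}b_N\ls\|P_Nu_0\|_2+X\te_N.
\end{equation}
By (U3) and \eqref{eq:G} it suffices to prove $N|\int vu_{N'}\bar g|\ls\lb N\rb^\kappa X\te_N$. Here $g$ is at frequency $N$, is supported in $[0,T)$, and has $\|g\|_{V^2}\le1$. Let $L_M$ be a small multiple of $MN^\alpha$, and put $v^\sharp=\sum_{M\le cN}Q_{\ge L_M}u_M$. By Lemma \ref{lem:res},
\begin{align*}
N\int vu_{N'}\bar g={}&N\int v^\sharp u_{N'}\bar g+N\sum_{M\le cN}\int Q_{<L_M}u_M\,u_{N'}\,\overline{Q_{\ge L_M}g}\\
&+N\sum_{M\le cN}\int Q_{<L_M}u_M\,Q_{\ge L_M}u_{N'}\,\overline{Q_{<L_M}g}=:J_0+J_1+J_2.
\end{align*}

\emph{The term $J_0$.} We claim that
\begin{equation}\label{eq:sharp}
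\|v^\sharp\|_{L^2}\ls N^{-\alpha}\min\{1,N^{2\rho}\}X^2.
\end{equation}
The summands of $v^\sharp$ are almost orthogonal. So the second bound in (U2) gives $\|v^\sharp\|_{L^2}\ls N^{-\alpha}\|u^2\|_{L^2}$, which settles $N\ge1$.

If $N<1$, split $u^2=(u_{\le N})^2+(u^2-(u_{\le N})^2)$ in Duhamel's formula for $u_M$. The free wave is annihilated by $Q_{\ge L_M}$. The first part contributes $N^{-\alpha}\|u_{\le N}\|_{L^4}^2$ as before. In the second part only frequencies $N_1\sim N_2\gtrsim N$ occur. By the first bound in (U2), Lemma \ref{lem:bal} and $\sigma\le\frac12$, it contributes at most
$$N^{-\alpha/2}\sum_{N_1\sim N_2\gtrsim N}N_1^{\sigma-\frac12}b_{N_1}b_{N_2}\ls N^{-\frac\alpha2+\sigma-\frac12}X^2=N^{-\alpha+2\rho}X^2.$$
This proves \eqref{eq:sharp}.

By Lemma \ref{lem:str}, $|J_0|\ls N^{1+2\rho}\|v^\sharp\|_{L^2}\|u_{N'}\|_{U^4}$. For $N<1$ this is $\ls N^{2\sigma}X^2e_{N'}$, which suffices. For $N\ge1$ and $2<q<4$ we use
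$$\|u_{N'}\|_{U^4}\ls\|u_{N'}\|_{V^q}\ls\|u_{N'}\|_{V^2}^{2/q}\|u_{N'}\|_{L^\infty L^2}^{1-2/q}\ls N^{2\kappa/q}e_{N'}.$$
Thus $|J_0|\ls N^{\frac32-\frac54\alpha+\frac{2\kappa}q}X^2e_{N'}$. As $\kappa>3-\frac52\alpha$, the exponent is at most $\kappa$ when $q$ is close to $4$.

\emph{The term $J_1$.} By (U2), \eqref{eq:bilZ}, \eqref{eq:sums} and $\kappa>\sigma$,
$$|J_1|\ls N^\sigma\sum_M\lb M\rb^\kappa b_M\,e_{N'}\ls\lb N\rb^\kappa X\te_N.$$

\emph{The term $J_2$.} This is where the low frequency weight is decisive. By \eqref{eq:bilV} and the first bound in (U2), the summand with index $M$ is at most
\begin{equation}\label{eq:J2a}
CN^\sigma\log(N/M)\,b_Mb_{N'}.
\end{equation}
For $N<1$ the sum of these terms is $\ls Xe_{N'}$, because $b_M\ls XM^\omega$. For $N\ge1$ the second bound in (U2) and \eqref{eq:prod} give the alternative
\begin{equation}\label{eq:J2b}
CN^{2\sigma}M^{-1/2}\log(N/M)\,b_MX\te_N.
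\end{equation}
Since $\kappa>\sigma(1+\frac1{2\omega})$, there is $\beta>\sigma/\omega$ with $2\sigma+\beta(\frac12-\omega)<\kappa$. Use \eqref{eq:J2a} for $M\le N^{-\beta}$ and \eqref{eq:J2b} for $M>N^{-\beta}$. Then
$$|J_2|\ls\log(2N)\big(N^{\sigma-\beta\omega}Xb_{N'}+N^{2\sigma+\beta(\frac12-\omega)}X^2\te_N\big)\ls N^\kappa X\te_N.$$

This proves \eqref{eq:U2}. By \eqref{eq:Z}, it also proves \eqref{eq:main} for bounded $N$.

\subsection{The energy and smoothing bounds}
Let $N$ be large. For each $B\in\cB_N$ choose $\vartheta\in\R$, a speed $1\le\lambda\le\delta(N/4)^\alpha$, a weight $a$ of this speed and an interval $J\subset[0,T]$. All of these may depend on $B$. Let $z=\ta u_B$ and $\varpi_B=\lambda^{-2\kappa/\alpha}\ell_B(\vartheta)^{2\gamma-2}\le1$. We will prove
\begin{equation}\label{eq:energy}
\sum_{B\in\cB_N}\varpi_B\Big|\re\int_J(\cL u_B,z)\,dt\Big|\ls X\te_N^2.
\end{equation}

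Let us first see that this completes the proof. The choice $a=1$, $\lambda=1$, $\vartheta=\theta_B$ gives
$$\sum_B\|u_B\|_{L^\infty L^2}^2\ls\|P_Nu_0\|_2^2+X\te_N^2.$$
Multiply Lemma \ref{lem:smooth}(b) by $\varpi_B$ and use \eqref{eq:energy} again. This gives the same bound for the $\Gamma$-part of $\sum\|u_B\|_B^2$ with $\lambda\le\delta(N/4)^\alpha$. For larger $\lambda$ we have $\lambda^{-\kappa/\alpha}\ls N^{-\kappa}$. By Lemma \ref{lem:smooth}(c) and (U5), this part and the $U^2$-part are $\ls N^{-2\kappa}b_N^2$, to which \eqref{eq:U2} applies. Hence \eqref{eq:main} follows.

To prove \eqref{eq:energy}, insert \eqref{eq:split}. We write $\Gamma=\Gamma_{\lambda,\vartheta}$, $\Theta=\Theta_{B,\vartheta}$, $n_B=\|u_B\|_B$ and $f_B=\|\cL u_B\|_{L^2}$. By (U3), (U5), Lemma \ref{lem:smooth}(c) and \eqref{eq:G}, the contribution of $G$ is at most
$$\sum_B\|\chi_B(D)\cI G\|_{U^2}\|z\|_{V^2}\ls\|\cI G\|_{U^2}\,b_N\ls X\te_N^2.$$
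For the other term, $v$ and $\ta$ are real, so an integration by parts in $x$ gives
\begin{equation}\label{eq:comm}
\re(\psi_B(D)\partial_x(vu),z)=-\frac12\int\ta_rv|u_B|^2\,dxdy+\re\Lambda_q(v,u,z),
\end{equation}
where
$$q=i\xi_2\big[\psi_B(\zeta_1+\zeta_2)-\psi_B(\zeta_2)\big]+i\xi_1\big[\psi_B(\zeta_1+\zeta_2)-\tfrac12\psi_B(\zeta_2)\big].$$

\emph{The first term in \eqref{eq:comm}.} In the coordinates \eqref{eq:gal} we have $\|v\|_{L^\infty_{tr}L^2_{y'}}\ls\sum M^{1/2}b_M\ls X$. The $y'$-frequencies of $u_B$ are $O(N^{1+\alpha/2}\ell_B(\vartheta))$. By Bernstein's inequality in $y'$ and $\alpha\ge\frac23$,
$$\int|\ta_r||v||u_B|^2\ls X\big(N^{1+\alpha/2}\ell_B(\vartheta)\big)^{1/2}\Gamma(u_B)^2\ls X\Theta\,\Gamma(u_B)^2.$$
After multiplication by $\varpi_B$ this is $\ls Xn_B^2$, as required.

\emph{Decomposition of the second term.} The argument $u$ may be replaced by $\sum u_{B'}$, where $B'$ runs through the $\cB_{N'}$ with $N/4\le N'\le4N$. Given $B'$, write $v=\sum v_{M,d}$ with $M\le cN$ and $d=1,2,4,\dots$. Here $v_{M,d}$ is a smooth localization of $u_M$ to $\ell_{B'}(\theta)\sim d$. Then
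\begin{equation}\label{eq:vMd}
\|v_{M,d}\|_{U^2}\ls b_M,\qquad\|v_{M,d}\|_{L^\infty}\ls Md^{1/2}N^{\alpha/4}b_M.
\end{equation}
Put $R=1+dM/N$. Since $z$ has spectrum in $B^*$, \eqref{eq:slope} shows that $\Lambda_q(v_{M,d},u_{B'},z)$ vanishes unless $|\theta_B-\theta_{B'}|\ls RN^{\alpha/2}$. We call such boxes \emph{related}. Each box is related to $O(R)$ others.

For related boxes let $\mu$ be the product of $iq/\Omega$ with smooth cutoffs which equal one on the spectra of $v_{M,d}$ and $u_{B'}$ and are supported in slightly larger sets. We claim that
\begin{equation}\label{eq:mu}
\|\mu\|_{\cM}\ls N^{-\alpha}d^{-1}R^{-1}.
\end{equation}
Indeed, Lemma \ref{lem:res} gives
$$\frac\Omega{\xi_1}=\int_0^1p'(\xi_2+t\xi_1)\,dt-|\xi_1|^\alpha+\frac{\xi_2}{\xi_1+\xi_2}(\theta_1-\theta_2)^2\sim N^\alpha d^2.$$
So $MN^\alpha d^2/\Omega$ has bounded derivatives in the coordinates
$$\frac{\xi_1}M,\qquad\frac{\eta_1-\theta_{B'}\xi_1}{MdN^{\alpha/2}},\qquad\frac{\xi_2}N,\qquad\frac{\eta_2-\theta_{B'}\xi_2}{N^{1+\alpha/2}},$$
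and the localized $1/\Omega$ has norm $O(M^{-1}N^{-\alpha}d^{-2})$ in $\cM$. The localized $q$ has norm $O(N)$, because $\|\psi_B\|_{\cM}\ls1$. If $dM\le N$, then $|\theta_B-\theta_{B'}|\ls N^{\alpha/2}$, and the first bracket in $q$ equals
$$\int_0^1\big(\xi_1(\partial_\xi+\theta_B\partial_\eta)\psi_B+(\eta_1-\theta_B\xi_1)\partial_\eta\psi_B\big)(\zeta_2+t\zeta_1)\,dt.$$
After localization this has norm $O(dM/N)$. In both cases the localized $q$ has norm $O(dM/R)$, and \eqref{eq:mu} follows.

\emph{The normal form.} Differentiating $\Lambda_\mu(v_{M,d},u_{B'},z)$ in time, we find
\begin{align*}
\int_J\Lambda_q(v_{M,d},u_{B'},z)={}&\Lambda_\mu(v_{M,d},u_{B'},z)\Big|_{\partial J}-\int_J\Lambda_\mu(\cL v_{M,d},u_{B'},z)\\
&-\int_J\Lambda_\mu(v_{M,d},\cL u_{B'},z)-\int_J\Lambda_\mu(v_{M,d},u_{B'},\ta\cL u_B)\\
&-\int_J\Lambda_\mu(v_{M,d},u_{B'},\cL z-\ta\cL u_B)\\
=:{}&I_1-I_2-I_3-I_4-I_5.
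\end{align*}
Note that $|z|\ls|u_B|$. For $I_1$ we use \eqref{eq:vMd}. On $J$ the function $\cL v_{M,d}$ is an average of translates of $u^2$ with total mass $O(M)$. So in $I_2$ we pair one factor $u$ with $u_{B'}$ and the other with $u_B$, and use \eqref{eq:prod}. For $I_3$ and $I_4$ we use \eqref{eq:bilB}. This gives
\begin{align*}
|I_1|&\ls\|\mu\|_{\cM}\,Md^{1/2}N^{\alpha/4}b_M\,n_Bn_{B'},\\
|I_2|&\ls\|\mu\|_{\cM}\,MN^{-\alpha/2}X^2\,n_Bn_{B'},\\
|I_3|+|I_4|&\ls\|\mu\|_{\cM}\,M^{1/2}\lb M\rb^\kappa N^{-\alpha/4}b_M\,(n_Bf_{B'}+f_Bn_{B'}).
\end{align*}
By Lemma \ref{lem:smooth}(a), $|I_5|\ls\|\mu\|_{\cM}\|v_{M,d}\|_{L^\infty}\Theta\,\Gamma(u_B)\Gamma(u_{B'})$. The restriction on $\lambda$ ensures $\lambda\le\delta N'^\alpha$, so $\Gamma(u_{B'})$ is controlled by $n_{B'}$. Since $\ell_B(\vartheta)\ls\ell_{B'}(\vartheta)+R$, we get
$$\varpi_B|I_5|\ls\|\mu\|_{\cM}\,Md^{1/2}N^{\alpha/4}b_M\big(1+R^\gamma\ell_{B'}(\vartheta)^{-\gamma}\big)n_Bn_{B'}.$$

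\emph{Summation.} By Schur's test and \eqref{eq:prod}, the sums over related pairs satisfy
$$\sum n_Bn_{B'}\ls R\,\te_N^2,\qquad\sum(n_Bf_{B'}+f_Bn_{B'})\ls RXN^{1-\alpha/4}\te_N^2.$$
As $\gamma>\frac12$, we have $\sum_{B'}\ell_{B'}(\vartheta)^{-2\gamma}\ls1$ uniformly in $\vartheta$. Cauchy-Schwarz, first in $B'$ and then in $B$, therefore gives
$$\sum\ell_{B'}(\vartheta)^{-\gamma}n_Bn_{B'}\ls\sum_Bn_B\Big(\sum_{B'\text{ related to }B}n_{B'}^2\Big)^{1/2}\ls R^{1/2}\te_N^2.$$
Using \eqref{eq:mu} and $R\ls d$, we conclude that
$$\sum_{B,B'}\varpi_B\sum_{j=1}^5|I_j|\ls\Big(\frac{Mb_M}{N^{3\alpha/4}d^{1-\gamma}}+\frac{MX^2}{N^{3\alpha/2}d}+\frac{M^{1/2}\lb M\rb^\kappa b_MX}{N^{3\alpha/2-1}d}\Big)\te_N^2.$$
Now sum over dyadic $d\ge1$ and $M\le cN$. By \eqref{eq:sums}, $\gamma<1$ and $\alpha\ge\frac23$, the result is $\ls X\te_N^2$. This proves \eqref{eq:energy} and Theorem \ref{thm:est}. \qed

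\section{Global solutions}
We need the following standard local result. Its proof is included because our data have no regularity in $y$.

\begin{lemma}\label{lem:local}
Two solutions satisfy
\begin{equation}\label{eq:diff}
\|u(t)-u'(t)\|_2\le\|u(0)-u'(0)\|_2\exp\Big(\int_0^t(\|u_x\|_\infty+\|u'_x\|_\infty)\,dt'\Big).
\end{equation}
Every real $u_0\in\bigcap_kH^{k,0}$ has a regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|u_x\|_\infty\,dt=\infty$.
\end{lemma}
\begin{proof}
The difference $w=u-u'$ satisfies $\frac d{dt}\|w\|_2^2=-\frac12\int(u+u')_xw^2$, which gives \eqref{eq:diff}.

By Lemma \ref{lem:str}, $\|W(t)f\|_{L^3L^\infty}\ls\|f\|_{H^{1,0}}$. Let $\Pi_K$ be the sharp projection to $|\xi|\le K$. The problem $\cL u=-\frac12\Pi_K\partial_x(u^2)$, $u(0)=\Pi_Ku_0$, is solved by contraction in $C_tL^2\cap L^3L^\infty$, and globally because $\|u\|_2$ is conserved. The Gagliardo-Nirenberg inequality in $x$ gives, uniformly in $K$,
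\begin{align*}
\tfrac d{dt}\|\partial_x^ku\|_2^2&\le C_k\|u_x\|_\infty\|\partial_x^ku\|_2^2,\\
\|u\|_{L^3_TL^\infty}+\|u_x\|_{L^3_TL^\infty}&\ls\|u_0\|_{H^{2,0}}+T^{2/3}\|u\|_{L^3_TL^\infty}\|u\|_{L^\infty_TH^{3,0}}.
\end{align*}
So all these norms are bounded uniformly in $K$ for a time depending only on $\|u_0\|_{H^{3,0}}$. The truncation error $(1-\Pi_K)\partial_x(u^2)$ is $O(K^{-2})$ in $L^1_TL^2$. By the argument for \eqref{eq:diff}, the approximations converge in $C_tL^2$, and by interpolation in every $C_tH^{k,0}$. The limit is a regular solution. The first inequality above yields the continuation criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Uniqueness follows from \eqref{eq:diff}. By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to consider $t\ge0$.

First let $u_0$ belong in addition to every $H^{k,0}$. For $T<T^*$ let $X(T)$ be the quantity in Theorem \ref{thm:est}. We have $\partial_x(u^2)\in L^1_TH^{(s,\omega)}$. By \eqref{eq:Z} and (U3), $X(T)$ is therefore finite and continuous in $T$, and $X(0)\ls\|u_0\|_{H^{(s,\omega)}}$. As long as $X\le1$, \eqref{eq:main} and Young's inequality give
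$$X\ls\|u_0\|_{H^{(s,\omega)}}+X^{3/2}.$$
For small $\varepsilon$ it follows that $X(T)\ls\|u_0\|_{H^{(s,\omega)}}$ for all $T<T^*$.

The exponent in the second estimate of Lemma \ref{lem:str} tends to $2\rho$ as $q\downarrow2$. Since $s>\kappa+1+2\rho$, there is $q>2$ such that, on $[0,T^*)$,
\begin{equation}\label{eq:bounds}
\|u\|_{L^4}+\|u\|_{L^qL^\infty}+\|u_x\|_{L^qL^\infty}\ls\|u_0\|_{H^{(s,\omega)}}.
\end{equation}
Hence $T^*=\infty$ by Lemma \ref{lem:local}.

Next we derive a frequency envelope bound, cf.\ \cite{Ta}. Multiply \eqref{eq:main} by $m_N$ and convolve on $2^{\Z}$ with $k_N=\min\{N,N^{-1}\}^{\frac14-\frac\omega2}$. Since $k*k^2\ls k$, the last term is absorbed for small $\varepsilon$. We obtain, uniformly in $T$,
\begin{equation}\label{eq:env}
m_N\big(\|u_N\|_{L^\infty L^2}+\lb N\rb^{-\kappa}\|u_N\|_{V^2}\big)\ls c_N(u_0):=\sum_{N'}k_{N/N'}\,m_{N'}\|P_{N'}u_0\|_2.
\end{equation}
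The map $u_0\mapsto(c_N(u_0))$ is continuous from $H^{(s,\omega)}$ to $\ell^2$. So the tails $N\to0$ and $N\to\infty$ are uniformly small when $u_0$ varies in a compact set.

For general $u_0$, consider the solutions with data $P_{\le K}u_0$. By \eqref{eq:diff} and \eqref{eq:bounds} they converge in $C([0,T],L^2)$ for every $T$. By \eqref{eq:env} they converge in $C([0,T],H^{(s,\omega)})$. The limit is a solution, and it inherits \eqref{eq:bounds} and \eqref{eq:env}. The same argument, applied to any convergent sequence of data, shows that the flow map is continuous.

Finally, each $W(-t)u_N(t)$ has finite $2$-variation by \eqref{eq:env}, so it converges in $L^2$ as $t\to\infty$. The tails in $N$ are small uniformly in $t$. Hence $W(-t)u(t)$ converges in $H^{(s,\omega)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.J. Ablowitz and H. Segur. Long internal waves in fluids of great depth. \emph{Stud. Appl. Math.}, 62:249--262, 1980.

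\bibitem{AL} A. Ai and G. Liu. The dispersion generalized Benjamin-Ono equation, 2024, arXiv:2407.01472.

\bibitem{Bo} J. Bourgain. On the Cauchy problem for the Kadomtsev-Petviashvili equation. \emph{Geom. Funct. Anal.}, 3:315--341, 1993.

\bibitem{Ch} X. Chen. Scattering for the KP-II equation, 2026, arXiv:2610.13753.

\bibitem{CC} W. Choi and R. Camassa. Weakly nonlinear internal waves in a two-fluid system. \emph{J. Fluid Mech.}, 313:83--103, 1996.

\bibitem{Ha} M. Hadac. Well-posedness for the Kadomtsev-Petviashvili II equation and generalisations. \emph{Trans. Amer. Math. Soc.}, 360:6555--6572, 2008.

\bibitem{HHK} M. Hadac, S. Herr, and H. Koch. Well-posedness and scattering for the KP-II equation in a critical space. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:917--941, 2009. Erratum, 27:971--972, 2010.

\bibitem{HM} B. Harrop-Griffiths and J.L. Marzuola. Small data global solutions for the Camassa-Choi equations. \emph{Nonlinearity}, 31:1868--1904, 2018.

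\bibitem{He} S. Herr. An improved bilinear estimate for Benjamin-Ono type equations. arXiv preprint, September 2005.

\bibitem{HST} S. Herr, R. Schippa, and N. Tzvetkov. Global results for weakly dispersive KP-II equations on the cylinder, 2025, arXiv:2504.09333.

\bibitem{IT} M. Ifrim and D. Tataru. Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, 2024, arXiv:2404.09970.

\bibitem{KT} H. Koch and D. Tataru. Dispersive estimates for principally normal pseudodifferential operators. \emph{Comm. Pure Appl. Math.}, 58:217--284, 2005.

\bibitem{LPS} F. Linares, D. Pilod, and J.-C. Saut. The Cauchy problem for the fractional Kadomtsev-Petviashvili equations. \emph{SIAM J. Math. Anal.}, 50:3172--3209, 2018.

\bibitem{MV} L. Molinet and S. Vento. Improvement of the energy method for strongly nonresonant dispersive equations and applications. \emph{Anal. PDE}, 8:1455--1495, 2015.

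\bibitem{PV} F. Planchon and L. Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:261--290, 2009.

\bibitem{Sh} J. Shatah. Normal forms and quadratic nonlinear Klein-Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem{Ta} T. Tao. Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$. \emph{J. Hyperbolic Differ. Equ.}, 1:27--49, 2004.

\end{thebibliography}

\end{document}
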